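\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\kk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\XX{{\mathbb X}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\tuD{{\mathrm D}}
\def\tuH{{\mathrm H}}
\def\AR{{\mathsf{AR}}}
\def\tot{{\mathrm{t}}}
\def\ev{{\mathrm{ev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\perf}{\mathsf{perf}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{top}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ch}{ch}
\newcommand{\lotimes}{\otimes^{\mathbb L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
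\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Existence of universal Auslander--Reiten triangles]
{Null objects, even quivers and the existence of universal Auslander--Reiten triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minamoto showed that a regular weight on a non-positive smooth and proper dg-algebra yields a triangle of bimodules which induces all Auslander--Reiten triangles. We study when such a universal triangle exists, over an algebraically closed field.

In characteristic zero, a dg-algebra with a full exceptional sequence has one if and only if it is derived equivalent to a product of canonical algebras and path algebras of acyclic quivers with arrows of even degree. In positive characteristic, a non-positive smooth and proper dg-algebra has one if and only if it is derived equivalent to a product of path algebras of Dynkin quivers. Both results rest on a classification of the perfect derived categories with a full exceptional sequence in which no indecomposable object has class zero.
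\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal Auslander--Reiten triangles and regular weights}

Let $A$ be a smooth and proper dg-algebra over an algebraically closed field $\kk$. Every indecomposable $M\in\perf A$ is the first term of an Auslander--Reiten (AR) triangle \cite{Hap1}. Its third term is $A^\vee[1]\lotimes_AM$, where $A^\vee$ is the bimodule dual of $A$. The middle term is a cone, and need not depend functorially on $M$. By a \emph{universal AR-triangle} we mean an exact triangle of dg-bimodules
\[
A\longrightarrow\Xi\longrightarrow A^\vee[1]\xrightarrow{\ -\theta[1]\ }A[1]
\]
whose derived tensor product with every indecomposable $M\in\perf A$ is an AR-triangle.

Herschend and Minamoto \cite{HM} discovered such triangles for path algebras. For non-positive $A$, Minamoto \cite[Theorem 1.2]{Min} attached a triangle ${}^v\!\AR$ to each weight $v\in K_0(A)_\kk=K_0(A)\otimes_\ZZ\kk$. He proved that it is universal if $v$ is \emph{regular}, that is, if the Euler form pairs $v$ non-trivially with every indecomposable object.

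The scope of this theorem depends on which algebras have a regular weight. It is asserted in \cite[Remark 4.8(2)]{Min} that one exists whenever $\kk$ is large enough. That argument presupposes that indecomposable objects have non-zero classes, which fails already for the Beilinson algebra of $\mathbb P^2$ (Corollary \ref{varieties}). We call an object \emph{null} if it is indecomposable and its class in $K_0(A)$ is zero.

\subsection{The classification}

An \emph{even path algebra} is the path algebra of a finite acyclic quiver whose arrows have even cohomological degrees, with zero differential. A \emph{canonical algebra} is the endomorphism algebra of the canonical tilting bundle on a weighted projective line \cite{GL1}. Our main result proves the converse of Minamoto's theorem in the presence of an exceptional sequence, and lists the algebras to which it applies. Non-positivity is not assumed.

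\begin{theorem}[Theorem \ref{classification} and Corollary \ref{char0}]\label{intro0}
Let $\operatorname{char}\kk=0$, and let $A$ be a smooth and proper dg-algebra such that $\perf A$ has a full exceptional sequence. The following are equivalent.
\begin{enumerate}[(1)]
\item $A$ has a universal AR-triangle.
\item $A$ has a regular weight.
\item $\perf A$ has no null object.
\item $A$ is derived equivalent to a finite product of even path algebras and canonical algebras.
\end{enumerate}
The equivalence of (3) and (4) holds in every characteristic.
\end{theorem}

The hypothesis holds for all quasi-hereditary algebras, and hence for all finite dimensional algebras with acyclic quiver or of global dimension at most two \cite{DR}. The even gradings are needed even for ordinary algebras (Example \ref{example}).

In positive characteristic we obtain the answer for all non-positive dg-algebras.

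\begin{theorem}[Theorem \ref{charp}]\label{introp}
Let $\operatorname{char}\kk>0$, and let $A$ be a smooth and proper dg-algebra which is non-positive or has a full exceptional sequence. Then $A$ has a universal AR-triangle if and only if it is derived equivalent to a finite product of path algebras of Dynkin quivers.
\end{theorem}

\subsection{Related work and perspective}

Condition (3) occurs in the theory of Hall Lie algebras, where $2$-periodic categories satisfying it are called proper \cite{PX,Fu}. The closest classification results are those of Happel \cite{Hap2} on hereditary categories with a tilting object, and of Happel and Zacharia \cite{HZ}, who showed that an algebra is piecewise hereditary if its indecomposable perfect complexes have bounded width. Condition (3) gives no such bound. We first regrade the algebra, then bound the width of the gradable objects, and finally apply a graded version of the theorem of \cite{HZ}. The proof of that version uses the method of paths of \cite{HZ,CR}. Regrading was used for graded quivers in \cite{KY}, and piecewise hereditary one-point extensions of wild path algebras were studied in \cite{Lac}.

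Theorem \ref{intro0} needs some hypothesis on $A$, since curves of positive genus satisfy (1) but not (4). We expect it to hold for all non-positive $A$, whether or not an exceptional sequence is given, but we have not been able to prove this.

\subsection{Organization of the paper}

Section \ref{s2} relates universal AR-triangles to null objects. Section \ref{s3} sets up regrading and gives two constructions of null objects over one-point extensions. Section \ref{s4} contains the inductive step of the classification, and Section \ref{s5} the proofs of the main theorems. The graded Happel--Zacharia theorem is proved in Appendix \ref{app}.

\subsection{Notations and conventions}

The field $\kk$ is algebraically closed and $\tuD=\Hom_\kk(-,\kk)$. Modules are left modules, and derived equivalences are given by dg-bimodules. We write $\Ext^n(X,Y)=\Hom(X,Y[n])$, and $\Hom^*$ (resp.\ $\Hom^\ev$) for the sum over all (resp.\ all even) $n$.

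For smooth and proper $A$, the category $\perf A$ is Krull--Schmidt and has a Serre functor $\nu$. We put $\nu_1=\nu[-1]$, so that $\Ext^1(X,Y)\cong\tuD\Hom(Y,\nu_1X)$. An endomorphism $b$ of an indecomposable object is the sum of a scalar $\bar b$ and a nilpotent endomorphism. In particular, $bf=cf$ with $c\in\kk$ and $f\ne0$ implies $\bar b=c$. A \emph{brick} is an object with endomorphism algebra $\kk$.

\section{Regular weights and null objects}\label{s2}

In this section $A$ is any smooth and proper dg-algebra.

\subsection{The trace formula}

Let $\chi(N,M)=\sum_n(-1)^n\dim\Ext^n(N,M)$, extended linearly to $K_0(A)_\kk$. A weight $v$ is regular if $\chi(v,M)\ne0$ for all indecomposable $M$. The Chern character is a linear map
\[
\ch:K_0(A)_\kk\to\mathrm{HH}_0(A)\cong\Hom_{A^{\mathrm e}}(A^\vee,A),
\]
and ${}^v\!\AR$ is the triangle defined by $\theta=\ch(v)$. Put $\theta_M=\theta\lotimes_AM$, and let $\langle-,-\rangle$ be the Serre pairing between $\End(M)$ and $\Hom(\nu^{-1}M,M)$. We use three facts from \cite[Lemma 3.19, Theorem 3.20, Corollary 3.28, Theorem A.1]{Min}.

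\begin{enumerate}[(a)]
\item For every $\theta$, the scalar $\langle\mathrm{id}_M,\theta_M\rangle$ is the Mukai pairing of $\ch([M])$ with $\theta$.
\item If $\theta=\ch([N])$, then $\langle f,\theta_M\rangle$ is the supertrace of $f$ on $\Hom^*(N,M)$.
\item (Happel's criterion.) For indecomposable $M$, the morphism $\theta_M$ defines an AR-triangle if and only if $\langle\mathrm{id}_M,\theta_M\rangle\ne0$ and $\langle f,\theta_M\rangle=0$ for all nilpotent $f$.
\end{enumerate}

\begin{proposition}\label{criterion}
\begin{enumerate}[(1)]
\item If $v$ is regular, then ${}^v\!\AR$ is a universal AR-triangle.
\item If $A$ has a universal AR-triangle, then every indecomposable object has non-zero class in $K_0(A)_\kk$.
\item If $\operatorname{char}\kk=0$ and $\perf A$ has a full exceptional sequence and no null object, then $A$ has a regular weight.
\end{enumerate}
\end{proposition}

\begin{proof}
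(1) The argument of \cite[Theorem 4.4]{Min} does not need non-positivity. By (b) we have $\langle f,\ch(v)_M\rangle=\bar f\,\chi(v,M)$, and (c) applies.

(2) This follows from (a) and (c).

(3) Let $E_1,\dots,E_r$ be the sequence. Its Gram matrix is unitriangular, so the integers $\chi(E_i,M)$ determine $[M]$. Take $v=\sum v_i[E_i]$ with $v_1,\dots,v_r$ linearly independent over $\mathbb Q$.
\end{proof}

\subsection{Null objects from self-extensions}

The next lemma is well known (cf.\ \cite{HZ}).

\begin{lemma}\label{conelemma}
Let $X\xrightarrow{u}Y\xrightarrow{g}Z\xrightarrow{w}X[1]$ be an exact triangle with $X,Y$ indecomposable and $u$ neither zero nor invertible. If $\Ext^1(Y,X)=0$, then $Z$ is indecomposable.
\end{lemma}

\begin{proof}
For $e\in\End(Z)$ we have $weg=0$, so $e$ extends to an endomorphism $(a,b,e)$ of the triangle. From $bu=ua$ and $u\neq0$ we get $\bar a=\bar b$. Hence $e-\bar a$ is nilpotent.
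\end{proof}

\begin{corollary}\label{evenext}
Let $Y$ be indecomposable and $n>0$ even, with $\Ext^{1-n}(Y,Y)=0$. Then the cone of every non-zero morphism $Y\to Y[n]$ is null.
\end{corollary}

\begin{corollary}\label{varieties}
Suppose that $\perf A\simeq\mathsf D^b(\coh X)$ for a connected smooth projective variety $X$. If $\dim X\ge2$, then $\perf A$ has a null object. A universal AR-triangle exists if and only if $X$ is a point, or $X$ is a curve and $\operatorname{char}\kk=0$.
\end{corollary}

\begin{proof}
Let $x\in X$ be a closed point. If $\dim X\ge2$, apply Corollary \ref{evenext} to $\mathcal O_x$ with $n=2$. On a curve, indecomposable objects are shifts of sheaves. In characteristic zero, $[\mathcal O_X]+\lambda[\mathcal O_x]$ is therefore regular for $\lambda\notin\mathbb Q$. In characteristic $p$, the class of $\mathcal O_X/\mathfrak m_x^p$ is divisible by $p$. The case of a point is clear. Now use Proposition \ref{criterion}.
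\end{proof}

\section{Regrading and one-point extensions}\label{s3}

\subsection{Internal gradings}

An \emph{internal grading} of a dg-algebra or dg-module is a second $\ZZ$-grading, preserved by the differential. Let $\Lambda$ be a finite dimensional internally graded dg-algebra. We assume that $\Lambda$ is \emph{directed}: there are orthogonal idempotent cocycles $e_1,\dots,e_r$ of bidegree $(0,0)$ and sum $1$, with $e_i\Lambda e_i=\kk$ and $e_i\Lambda e_j=0$ for $i>j$. Then $\Lambda$ is smooth and proper, and the $\Lambda e_i$ form a full exceptional sequence.

Let $\Lambda^\tot$ be the dg-algebra obtained by placing elements of cohomological degree $i$ and internal degree $j$ in degree $i+2j$. The perfect derived category $\perf^\ZZ\Lambda$ of internally graded dg-modules comes with exact functors
\[
\perf\Lambda\xleftarrow{\ \text{forget}\ }\perf^\ZZ\Lambda\xrightarrow{\ Y\mapsto Y^\tot\ }\perf\Lambda^\tot .
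\]
Objects in the essential image of the first are called \emph{gradable}. For graded $X$ and $Y$, the space $\Hom^*(X,Y)$ computed in $\perf\Lambda$ is bigraded, and after regrading it equals $\Hom^*(X^\tot,Y^\tot)$. Its homogeneous elements are the morphisms in $\perf^\ZZ\Lambda$ from $X$ to shifts of $Y$. In particular, their cones are gradable.

\begin{lemma}\label{gradable}
\begin{enumerate}[(1)]
\item An object $Y\in\perf^\ZZ\Lambda$ is indecomposable if and only if it is so in $\perf\Lambda$, if and only if $Y^\tot$ is. It is null in $\perf\Lambda$ if and only if $Y^\tot$ is null.
\item Gradability is preserved by direct summands, by $\nu^{\pm1}$ and by mutations of exceptional sequences. An AR-component containing a gradable object consists of gradable objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebras $\End_{\perf\Lambda}(Y)$ and $\End(Y^\tot)$ are graded by internal degree, and both have $\End_{\perf^\ZZ\Lambda}(Y)$ in degree zero. A finite dimensional $\ZZ$-graded algebra is local if and only if its degree zero part is \cite{GG}. The classes of $Y$ and $Y^\tot$ are determined by the Euler characteristics of the complexes $e_iY$, which regrading does not change.

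(2) The claim on summands follows from (1) and the Krull--Schmidt property. The functors $\nu^{\pm1}$ and mutations can be formed in $\perf^\ZZ\Lambda$. The connecting morphism of the AR-triangle ending in $Y$ spans the annihilator of $\operatorname{rad}\End(Y)$ in $\Hom(Y,\nu Y)\cong\tuD\End(Y)$. The radical is homogeneous, hence so is this morphism.
\end{proof}

\begin{lemma}\label{back}
Suppose that $\perf\Lambda$ has a tilting object $T$ whose endomorphism algebra $C$ is an ordinary path algebra or a canonical algebra. Then $\Lambda^\tot$ is derived equivalent to an even path algebra or a canonical algebra.
\end{lemma}

\begin{proof}
Any two full exceptional sequences in $\perf C$ are related by mutations and shifts \cite{CB,Mel}. So the indecomposable summands of $T$ arise in this way from the $\Lambda e_i$. Hence $T$ is gradable and $T^\tot$ generates $\perf\Lambda^\tot$. Truncation connects $\RHom(T,T)$ to $C$ by quasi-isomorphisms respecting the internal grading. Thus $\Lambda^\tot$ is derived equivalent to $C^\tot$, for an internal grading of $C$ in which the vertex idempotents are homogeneous.

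If $C$ is a path algebra, choose homogeneous arrows. Otherwise $C$ is canonical with at least three arms, each of length at least two. Every arrow is then homogeneous, since it spans the space of paths between its endpoints. The paths along the arms are pairwise independent homogeneous elements of a two-dimensional space, so they all have the same degree. Internal shifts of the summands of $T$ therefore make the grading trivial.
\end{proof}

\subsection{One-point extensions}\label{ope}

From here to the end of Section \ref{s4}, $B$ is an algebra in cohomological degree zero of one of two kinds:
\begin{itemize}
\item the path algebra of a connected finite acyclic quiver, with internal degrees assigned to the arrows;
\item a canonical algebra of tubular or wild type, with trivial internal grading.
\end{itemize}
Thus $\perf B$ is the bounded derived category of a hereditary category. Let $0\ne M\in\perf^\ZZ B$, represented by a finite dimensional complex, and put
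\[
\Lambda=\begin{pmatrix}B&M\\0&\kk\end{pmatrix}.
\]
A morphism $f:V\otimes M\to X$ in $\perf B$, with $V\in\perf\kk$, determines an object $Y(f)$ of $\perf\Lambda$, and every object is of this form. The objects with $V=0$ form a copy of $\perf B$. The objects $E=Y(M\to0)$ and $P=Y(\mathrm{id}_M)$ are exceptional, and
\[
\Hom^*(\perf B,E)=0=\Hom^*(P,\perf B).
\]
There are exact triangles
\begin{equation}\label{triangles}
X\to Y(f)\to V\otimes E\to,\qquad V\otimes P\to Y(f)\to\cone f\to .
\end{equation}
Consequently, for $N\in\perf B$,
\begin{equation}\label{homs}
\Hom^*(N,Y(f))\cong\Hom^*(N,X),\qquad\Hom^*(Y(f),N)\cong\Hom^*(\cone f,N).
\end{equation}
The connecting morphism of the first triangle corresponds to $f$ under $\Ext^1(V\otimes E,X)\cong\Hom(V\otimes M,X)$. Hence $\End(Y(f))$ maps onto
\[
\End(f)=\{(a,b)\in\End(V)\times\End(X)\mid bf=f(a\otimes1)\}
\]
with square-zero kernel. So the decompositions of $Y(f)$ come from those of $f$, and $Y(f)$ is indecomposable if and only if $\End(f)$ is local.

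We shall study the condition
\begin{equation}\tag{N}\label{N}
\perf\Lambda^\tot\text{ has no null object.}
\end{equation}
By Lemma \ref{gradable}, it implies that $\perf\Lambda$ has no gradable null object. Decompose $M=\bigoplus M_i$ into graded indecomposables. Replacing some $M_i$ by $M_i[2n]$, with a compensating internal shift, does not change $\Lambda^\tot$. \emph{We may therefore shift the summands of $M$ by arbitrary even integers.} We may also shift all of $M$ by any integer, as this amounts to shifting $P$.

\subsection{Two constructions of null objects}

In the matrices below, shifts of morphisms are suppressed. In both constructions the non-zero entries are homogeneous, and they join the basis vectors of $V$ and the summands of the target in a path. Choosing internal shifts successively along this path shows that the resulting object is gradable.

\begin{lemma}\label{parity}
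Assume \eqref{N}. Let $X\in\perf B$ be a gradable brick, $f:M\to X$ non-zero and homogeneous, and $d>0$ odd. Then $\Ext^d(M,X)=\Ext^d(X,X)\circ f$. In particular, if $X$ is gradable and exceptional, then $\Hom^*(M,X)$ lies in degrees of a single parity.
\end{lemma}

\begin{proof}
Otherwise choose a homogeneous $g\in\Ext^d(M,X)$ outside $\Ext^d(X,X)\circ f$, and put
\[
\phi=\begin{pmatrix}f&0\\g&f\end{pmatrix}:M\oplus M[d]\to X\oplus X[d].
\]
An element of $\End(\phi)$ has the form $a=\operatorname{diag}(a_1,a_2)$, $b=\left(\begin{smallmatrix}b_1&0\\\beta&b_2\end{smallmatrix}\right)$ with $a_i,b_i\in\kk$. The equation $b\phi=\phi a$ gives $b_1=a_1$, $b_2=a_2$ and $\beta f=(a_1-b_2)g$. So the four scalars coincide, and $Y(\phi)$ is indecomposable. Its class is $(1+(-1)^d)([X]+[E])=0$, a contradiction.
\end{proof}

\begin{lemma}\label{commutator}
Assume \eqref{N}. There is at most one index $i$ for which some gradable indecomposable $X_i\in\perf B$ satisfies $\Hom(M_i,X_i)\ne0\ne\Ext^1(M_i,X_i)$.
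\end{lemma}

\begin{proof}
Suppose that $i=1,2$ are such indices. Choose non-zero homogeneous $f_i:M_i\to X_i$ and $g_i:M_i\to X_i[1]$. After a large even shift of $M_2$ and $X_2$, we have $\Ext^n(X_1,X_2)=0=\Ext^n(X_2,X_1)$ for $|n|\le1$. Let $V=\kk\oplus\kk[1]\oplus\kk[2]\oplus\kk[1]$, with summands numbered $0,1,2,3$. Define $\phi_i:V\otimes M_i\to X_i[1]\oplus X_i[2]$ by
\[
\phi_1=\begin{pmatrix}g_1&f_1&0&0\\0&0&f_1&g_1\end{pmatrix},\qquad
\phi_2=\begin{pmatrix}0&0&0&f_2\\0&g_2&f_2&0\end{pmatrix}.
\]
Let $\phi$ be $\phi_1\oplus\phi_2$, extended by zero to $V\otimes M$. By \eqref{triangles}, the class of $Y(\phi)$ is zero.

Let $(a,b)\in\End(\phi)$. The only possible off-diagonal entries of $a$ are $a_{13}$ and $a_{31}$. The morphism $b$ is the direct sum of endomorphisms $\left(\begin{smallmatrix}b_i&0\\ *&b_i'\end{smallmatrix}\right)$ of $X_i[1]\oplus X_i[2]$. Comparing entries for $\phi_1$ and for $\phi_2$ gives, respectively,
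\begin{align*}
&a_{13}=0,&&a_{00}=\bar b_1=a_{11},&&a_{22}=\bar b_1'=a_{33},\\
&a_{31}=0,&&a_{33}=\bar b_2,&&a_{11}=\bar b_2'=a_{22}.
\end{align*}
So $(a,b)$ is a scalar plus a nilpotent element. Hence $Y(\phi)$ is null, a contradiction.
\end{proof}

\section{One-point extensions without null objects}\label{s4}

We keep the setting of Section \ref{ope}. The aim of this section is the following result.

\begin{theorem}\label{step}
If \eqref{N} holds, then $\Lambda^\tot$ is derived equivalent to an even path algebra or a canonical algebra.
\end{theorem}

We assume \eqref{N} throughout the section.

\subsection{Preliminary}

The indecomposable objects of $\perf B$ are of three kinds.

\emph{Transjective objects.} These are the shifts of preprojective and preinjective modules over a path algebra. They are exceptional, and gradable by Lemma \ref{gradable}.

\emph{Objects in tubes.} These are the shifts of regular modules in Euclidean type, of all sheaves in tubular type, and of torsion sheaves in wild canonical type. The additive closure of a tube is a serial abelian category, in which we take socles, tops and lengths. Its indecomposable objects of length at most the rank of the tube are bricks. For each tube there is an equivalence $\perf B\simeq\mathsf D^b(\coh\XX)$ taking it to the torsion sheaves at one point of a weighted projective line $\XX$ \cite{GL1,LM}.

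\emph{Wild objects.} If $B$ is a wild path algebra, let $\cH_+$ consist of the regular modules. Let $\cH_0$ be additively generated by the preinjective modules and the objects $X[1]$ with $X$ preprojective. If $B$ is wild canonical, let $\cH_+$ consist of the vector bundles and $\cH_0$ of the torsion sheaves. The wild objects are the shifts of indecomposables in $\cH_+$. In both cases $\cH=\operatorname{add}(\cH_+\cup\cH_0)$ is a hereditary heart in $\perf B$, and the following statements hold \cite{Rin,Baer,Ker,LP}.
\begin{enumerate}[(W1)]
\item $\cH_+$ and $\cH_0$ are stable under $\nu_1^{\pm1}$, and $\Hom(\cH_0,\cH_+)=0=\Ext^1(\cH_+,\cH_0)$.
\item For non-zero $X,Y\in\cH_+$ and $n\gg0$, we have $\Hom(X,\nu_1^nY)\ne0$ and $\Hom(X,\nu_1^{-n}Y)=0$. By Serre duality, also $\Ext^1(X,\nu_1^{-n}Y)\ne0$.
\item Each AR-component of $\cH_+$ has shape $\ZZ A_\infty$. If $S$ lies on its boundary and $a\ge b$, the component contains an object $S_{a,b}$ filtered by $\nu_1^aS,\nu_1^{a-1}S,\dots,\nu_1^bS$, with $\nu_1^aS$ a subobject and $\nu_1^bS$ a quotient.
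\end{enumerate}

\begin{lemma}\label{indec}
If $M$ has no transjective summand, then $M$ is indecomposable.
\end{lemma}

\begin{proof}
We check that every index $i$ has the property in Lemma \ref{commutator}. If $M_i$ lies in a tube, take $X_i$ in that tube with socle $\hd M_i$ and top $\nu_1\soc M_i$. Then $\Hom(M_i,X_i)$ and $\Hom(X_i,\nu_1M_i)$ are non-zero. If $M_i$ is wild, take $X_i=S_{n,-n}$ in the component of $M_i$ with $n\gg0$, and use (W2). In both cases $X_i$ is gradable by Lemma \ref{gradable}.
\end{proof}

\subsection{The transjective case}

\begin{proposition}\label{transjective}
Suppose that $M_1$ is transjective. Then, after even shifts of the summands of $M$, the dg-algebra $\Lambda$ is derived equivalent to an ordinary path algebra.
\end{proposition}

\begin{proof}
Consider the hearts $\cM\subset\perf B$ obtained from the module category by shifts and reflections. Each is the module category of a connected acyclic quiver. Their indecomposable injectives are transjective, and every transjective object is injective in one of them \cite{Hap1}.

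A reflection replaces a simple projective $S$ by $S[1]$, or a simple injective $S$ by $S[-1]$. It keeps the other indecomposables of $\cM$, and the injectives at the other vertices. In a sequence of reflections of one kind, all neighbours of a vertex occur between two occurrences of that vertex. Such a sequence is therefore finite if it omits a vertex.

Choose $\cM$ in which $M_1$ is injective, say at the vertex $1$. Reflect at simple projectives at the other vertices as long as possible. Then the projective at $1$ is the only simple projective, so it embeds in every indecomposable projective. Applying $\nu$, we get $\Hom(M_1,I)\ne0$ for every indecomposable injective $I$. By Lemma \ref{parity}, $\Hom^*(M,I)$ lies in even degrees for all $I$. Thus the cohomology of $M$ with respect to $\cM$ lies in even degrees, and after even shifts we have $M\in\cM$.

Next reflect, as long as possible, at simple injectives which are not summands of $M$. This omits the vertex $1$ and keeps $M$ in the heart. At the end, every simple injective is a summand of $M$. Every indecomposable injective $I$ has a simple injective quotient, so $\Hom(M,\nu I)\cong\tuD\Hom(I,M)\ne0$. Lemma \ref{parity}, applied to $\nu I$, gives
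\[
\Ext^1(I,M)\cong\tuD\Ext^{-1}(M,\nu I)=0.
\]
So the injective resolution $0\to M\to I^0\to I^1\to0$ splits, and $M$ is injective.

Let $T$ be the sum of the indecomposable injectives of $\cM$. By \eqref{homs}, $T\oplus P$ is a tilting object of $\perf\Lambda$. Its endomorphism algebra is the one-point extension of a path algebra by a projective module, hence a path algebra.
\end{proof}

\subsection{The case of a tube}

\begin{proposition}\label{tube}
If $M$ is indecomposable and lies in a tube, then $\Lambda$ is derived equivalent to a canonical algebra.
\end{proposition}

\begin{proof}
Let $X$ be the shortest object of the tube with socle $\hd M$ and top $\nu_1\soc M$. It is a gradable brick. The composite $f:M\to\hd M\to X$ is homogeneous, since each factor spans its $\Hom$-space. The restriction
\[
\Ext^1(M,X)\to\Ext^1(\soc M,X)\cong\tuD\Hom(X,\nu_1\soc M)\ne0
\]
is surjective. As $\Ext^1(M,X)=\Ext^1(X,X)\circ f$ by Lemma \ref{parity}, $f$ does not vanish on $\soc M$. Hence $M$ has length one. We may thus identify $\perf B$ with $\mathsf D^b(\coh\XX)$ and $M$ with a simple sheaf at a point $x$.

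Let $\XX'$ be obtained from $\XX$ by raising the weight of $x$ by one. Let
\[
0\to E'\to M'\to P'\to0
\]
be an AR-sequence on $\XX'$ with $E'$ and $P'$ simple sheaves at $x$. By \cite[Theorem 9.5]{GL2}, the subcategory ${}^\perp E'$ of $\mathsf D^b(\coh\XX')$ is equivalent to $\mathsf D^b(\coh\XX)$, and $M'$ corresponds to a simple sheaf at $x$. After twisting by a line bundle, this sheaf is $M$.

For $N\in{}^\perp E'$ we have $\Hom^*(P',N)=0$ and $\Hom^*(N,P')\cong\Hom^*(N,M')$. Let $T$ be a tilting bundle on $\XX$. Then $T\oplus P\in\perf\Lambda$ and $T\oplus P'\in\mathsf D^b(\coh\XX')$ are tilting objects with isomorphic endomorphism algebras.
\end{proof}

\subsection{The wild case}

In this subsection $M$ is an indecomposable object of $\cH_+$. The key point is the following analogue of the homological dichotomy for quasitilted algebras \cite{HRS}.

\begin{lemma}\label{dichotomy}
Let $f:V\otimes M\to X$ with $V$ in degree zero and $X\in\cH$. If $Y=Y(f)$ is gradable and indecomposable, then $f$ is a monomorphism in $\cH$ or $X\in\cH_0$.
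\end{lemma}

\begin{proof}
Suppose that $K=\ker f\ne0$ and $X\notin\cH_0$. By (W1), $K\in\cH_+$. Let $S$ lie on the boundary of the component of $M$. By (W1) and (W2) there are integers $a\ge b$ with
\[
\Hom(X,\nu_1^iS)=0\ \ (i\le a),\qquad\Hom(X,\nu_1^{a+1}S)\ne0,\qquad\Ext^1(K,\nu_1^bS)\ne0.
\]
The gradable object $N=S_{a,b}$ therefore satisfies
\[
\Hom(X,N)=0,\qquad\Ext^1(N,X)\cong\tuD\Hom(X,\nu_1N)\ne0,\qquad\Ext^1(K,N)\ne0.
\]
Since $\cone f\cong K[1]\oplus\Cok f$, \eqref{homs} gives $\Hom(Y,N)=0$ and $\Ext^1(N,Y)\ne0$. By Lemma \ref{conelemma}, the cone $Y'$ of a non-zero homogeneous morphism $N[-1]\to Y$ is gradable and indecomposable.

We have $Y'=Y(f')$, where $0\to X\to X'\to N\to0$ is the corresponding extension and $f'$ is the composite $V\otimes M\to X\to X'$. In particular $\ker f'=K$. Since $\Ext^n(Y',E)=0$ for $n\ne0$, \eqref{triangles} and \eqref{homs} give
\[
\Ext^n(Y',Y')\cong\Ext^n(K[1]\oplus\Cok f',X')\qquad(n\ne0,1).
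\]
This vanishes for $n=-1$. For $n=2$ it is $\Ext^1(K,X')$, which maps onto $\Ext^1(K,N)\ne0$. By Corollary \ref{evenext}, a non-zero homogeneous morphism $Y'\to Y'[2]$ has a gradable null cone. This is a contradiction.
\end{proof}

\begin{proposition}\label{wild}
$B$ is a path algebra, so that $\Lambda$ is an ordinary algebra. Every gradable indecomposable object of $\perf\Lambda$ has cohomology in at most three consecutive degrees.
\end{proposition}

\begin{proof}
Suppose that $B$ is canonical. Choose a line bundle $L$ with $\dim\Hom(M,L)\ge2$. The evaluation $f:\Hom(M,L)\otimes M\to L$ has $\End(f)=\kk$, and comparing ranks shows that it is not a monomorphism. This contradicts Lemma \ref{dichotomy}.

Now let $f:V\otimes M\to X$ be a morphism of graded objects. Write $V=\bigoplus V_n[n]$ and $X=\bigoplus X_n[n]$, with $V_n$ in cohomological degree zero and $X_n\in\cH$, compatibly with the internal gradings. The components of $f$ are
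\[
f_n:V_n\otimes M\to X_n,\qquad g_n:V_{n-1}\otimes M\to X_n[1].
\]
Each $Y(f_n)$ is gradable. Applying Lemma \ref{dichotomy} to its indecomposable summands, we may write $f_n=f_n'\oplus f_n''$, where $f_n':V_n'\otimes M\to X_n'$ is a monomorphism and $f_n'':V_n''\otimes M\to X_n''$ has $X_n''\in\cH_0$.

By (W1), $g_n$ takes values in $X_n'[1]$. Since $\cH$ is hereditary, the restriction of $g_n$ to $V_{n-1}'\otimes M$ equals $\beta_nf_{n-1}'$ for some $\beta_n\in\Ext^1(X_{n-1}',X_n')$. Composing $f$ with the automorphism $1-\sum_n\beta_n[n-1]$ of $X$ kills these restrictions and changes no other component. Then $f$ is the direct sum over $n$ of morphisms
\[
\bigl(V_{n-1}''[n-1]\oplus V_n'[n]\bigr)\otimes M\to X_{n-1}''[n-1]\oplus X_n'[n].
\]
Objects of $\cH$ have cohomology in degrees $-1$ and $0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
We verify the hypothesis of Lemma \ref{back}. If $M$ has a transjective summand, use Proposition \ref{transjective}. Otherwise $M$ is indecomposable by Lemma \ref{indec}. If it lies in a tube, use Proposition \ref{tube}. If it is wild, shift it into $\cH_+$, and use Proposition \ref{wild} and Theorem \ref{gradedHZ}.
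\end{proof}

\section{Existence of universal Auslander--Reiten triangles}\label{s5}

\subsection{Categories without null objects}

Let $R$ be an even path algebra and $X\in\perf R$. The graded module $\tuH^*(X)$ has a projective resolution $0\to P_1\to P_0\to\tuH^*(X)\to0$, and both $X$ and $\tuH^*(X)$ are cones of $P_1\to P_0$. Since $R$ lies in even degrees, we obtain an isomorphism
\begin{equation}\label{formal}
X\cong\tuH^{\ev}(X)\oplus\tuH^{\mathrm{odd}}(X)\quad\text{in }\perf R.
\end{equation}

\begin{theorem}\label{classification}
Let $A$ be a smooth and proper dg-algebra such that $\perf A$ has a full exceptional sequence. Then $\perf A$ has no null object if and only if $A$ is derived equivalent to a finite product of even path algebras and canonical algebras.
\end{theorem}

\begin{proof}
By \eqref{formal}, an indecomposable object over an even path algebra has cohomology of one parity, hence non-zero Euler characteristic. Over a canonical algebra it is a shift of a non-zero sheaf, which has non-zero rank or degree. This proves the ``if'' part.

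For the converse we use induction on the length $r$ of a full exceptional sequence $E_1,\dots,E_r$. The case $r=1$ is clear. Form the graph on $\{1,\dots,r\}$ in which $i<j$ are joined when $\Hom^*(E_i,E_j)\ne0$. Its components generate mutually orthogonal subcategories, so we may assume that it is connected. Remove a leaf of a spanning tree, and let $\cC$ be generated by the remaining $r-1$ objects.

The category $\cC$ has no null object. It is not a non-trivial product, because the remaining graph is connected. By induction, $\cC\simeq\perf B^\tot$ with $B$ as in Section \ref{ope}. Here we use that canonical algebras of domestic type are derived equivalent to path algebras \cite{GL1}.

By mutation, ${}^\perp\cC$ is generated by an exceptional object $P$. The generator $B^\tot\oplus P$ gives a derived equivalence between $A$ and
\[
\begin{pmatrix}B^\tot&M'\\0&\kk\end{pmatrix},\qquad M'=\RHom(B^\tot,P)\in\perf B^\tot .
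\]
Since the graph is connected, $M'\ne0$. Moreover $M'\cong M^\tot$ for some $M\in\perf^\ZZ B$. This is clear if $B$ is canonical, and follows from \eqref{formal} otherwise. Thus $A$ is derived equivalent to $\Lambda^\tot$, and Theorem \ref{step} completes the induction.
\end{proof}

Together with Proposition \ref{criterion}, this gives the main result.

\begin{corollary}\label{char0}
If moreover $\operatorname{char}\kk=0$, then conditions (1)--(4) of Theorem \ref{intro0} are equivalent.
\end{corollary}

\begin{example}\label{example}
Let $A$ be given by the quiver with arrows $1\to2\to3\to4$ and $1\to4$, modulo all paths of length two. Its Koszul dual is a path algebra with four arrows of degree one. Replacing the simple modules $S_i$ by $S_i[i]$ changes these degrees to $0,0,0,-2$. So $A$ has a universal AR-triangle in characteristic zero. It is not piecewise hereditary, because $\Ext^1(S_1,S_4)$ and $\Ext^3(S_1,S_4)$ are both non-zero.
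\end{example}

\subsection{Positive characteristic}

\begin{theorem}\label{charp}
Let $\operatorname{char}\kk=p>0$, and let $A$ be a smooth and proper dg-algebra which is non-positive or has a full exceptional sequence. The following are equivalent.
\begin{enumerate}[(1)]
\item $A$ has a universal AR-triangle.
\item $A$ has a regular weight.
\item No indecomposable object has class in $pK_0(A)$.
\item $A$ is derived equivalent to a finite product of path algebras of Dynkin quivers.
\end{enumerate}
\end{theorem}

Here the exceptional sequence can be constructed from condition (3).

\begin{lemma}\label{exists}
If $A$ is non-positive and satisfies (3), then $\perf A$ has a full exceptional sequence.
\end{lemma}

\begin{proof}
Let $S\in\perf A$ be a simple $\tuH^0(A)$-module. It is a brick without negative self-extensions, so $\Hom^\ev(S,S)=\kk$ by Corollary \ref{evenext}. Suppose that $S$ is not exceptional. Then $\chi(S,S)\le0$.

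We construct iterated extensions $Y_m$ of $m$ even shifts of $S$ with $\dim\Hom^\ev(Y_m,S)=1$, starting from $Y_1=S$. As $\chi(Y_m,S)=m\chi(S,S)\le0$, there is a non-zero $h:Y_m\to S[2j+1]$ for some $j$. It defines a triangle $S[2j]\to Y_{m+1}\to Y_m\xrightarrow{h}S[2j+1]$. Since $h\ne0$, the long exact sequence gives $\dim\Hom^\ev(Y_{m+1},S)\le1$. Every non-zero summand of $Y_{m+1}$ has cohomology in even degrees with all composition factors $S$, so it maps non-trivially to an even shift of $S$. Hence the dimension is $1$ and $Y_{m+1}$ is indecomposable. Now $[Y_p]=p[S]$ contradicts (3).

So $S$ is exceptional. An object lies in ${}^\perp S$ exactly when its minimal projective resolution does not involve the summand of $A$ belonging to $S$. Thus ${}^\perp S$ is generated by the other indecomposable summands of $A$. It is therefore $\perf A'$ for a non-positive proper dg-algebra $A'$ with fewer simple modules. Since ${}^\perp S$ is admissible, $A'$ is smooth \cite{LS}. It inherits (3), and we conclude by induction.
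\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Proposition \ref{criterion} gives (2)$\Rightarrow$(1)$\Rightarrow$(3).

(4)$\Rightarrow$(2). The indecomposable objects have finitely many classes $x$. Each satisfies $\chi(x,x)=1$, so $\chi(-,x)$ is a non-zero form on $K_0(A)_\kk$. As $\kk$ is infinite, some $v$ avoids all their kernels.

(3)$\Rightarrow$(4). By Lemma \ref{exists} and Theorem \ref{classification}, we may assume that $A$ is canonical or the even path algebra of a connected quiver $Q$. In the first case, an indecomposable torsion sheaf of length $p$ at an ordinary point violates (3).

If $Q$ is not Dynkin, it contains a Euclidean subquiver, with minimal imaginary root $\delta$. This subquiver has a gradable indecomposable representation $X$ of dimension vector $p\delta$. Indeed, for a tree all representations are gradable, and for a cycle we take a string module which visits every vertex $p$ times. By Lemma \ref{gradable}, $X^\tot$ violates (3). So $Q$ is Dynkin. As it is a tree, shifting the projectives removes the grading.
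\end{proof}

\appendix
\section{A graded version of the Happel--Zacharia theorem}\label{app}

Let $\Lambda$ be a connected, directed, internally graded algebra in cohomological degree zero. For the trivial grading, the next result is due to Happel and Zacharia \cite{HZ}, combined with \cite{Hap2}.

\begin{theorem}\label{gradedHZ}
Suppose that, for some $w$, every gradable indecomposable object of $\perf\Lambda$ has cohomology in at most $w$ consecutive degrees. Then $\Lambda$ is derived equivalent to a path algebra or a canonical algebra.
\end{theorem}

A \emph{path} is a sequence $X_0,\dots,X_n$ of gradable indecomposables with $\Hom(X_{i-1},X_i)\ne0$ for all $i$. We then write $X_0\preceq X_n$. As in \cite{HZ}, the first step is to shorten paths.

\begin{lemma}\label{shorten}
If $U\preceq W$, then there is a path $U[t],Y,W$ with $t\ge0$.
\end{lemma}

\begin{proof}
By induction it suffices to treat a path $U,X,X',W$. Suppose that the conclusion fails. Put $|X|=\dim\tuH^*(X)$, and choose such a path with $|X|+|X'|$ minimal.

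Let $g:X\to X'$ be non-zero and homogeneous. As there is no path $U[1],Y,W$, the cone of $g$ has a graded decomposition $Z_1\oplus Z_2$ with $\Hom(Z_1,W)=0=\Hom(U[1],Z_2)$. Let $I_j$ be the fibre of $X'\to Z_j$. Then $X$ is the homotopy pullback of $I_1\to X'\leftarrow I_2$. So both composites $X\to I_j\to X'$ equal $g$, and there are exact triangles
\[
X\to I_1\to Z_2\to,\qquad I_1\to X'\to Z_1\to,\qquad X\to I_1\oplus I_2\to X'\to .
\]
By the first two, $I_1$ has indecomposable summands $J$ and $J'$ with $\Hom(U,J)\ne0\ne\Hom(J',W)$. They are gradable, and $J\not\cong J'$ since there is no path $U,Y,W$. As $I_2\ne0$, the third triangle gives
\begin{equation}\label{smaller}
|J|+|J'|<|X|+|X'|.
\end{equation}

If $\Hom(J,X')=0$, the inclusion of $J$ in $I_1\oplus I_2$ factors through a split monomorphism $J\to X$, which must be invertible. Then $X\to I_2$ vanishes, contradicting $g\ne0$. So $\Hom(J,X')\ne0$, and dually $\Hom(X,J')\ne0$. Hence $U,J,X',W$ and $U,X,J',W$ are paths. Minimality gives $|J|\ge|X|$ and $|J'|\ge|X'|$, contradicting \eqref{smaller}.
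\end{proof}

\begin{proof}[Proof of Theorem \ref{gradedHZ}]
\emph{Step 1: no $U$ satisfies $U[1]\preceq U$.} Otherwise $U[n]\preceq U$ for all $n>0$, and Lemma \ref{shorten} gives paths $U[m],Y,U$ with $m$ arbitrarily large. Then $\Hom(U[m],Y)\ne0$ and $\Hom(\nu^{-1}U,Y)\ne0$. Since $U$ and $\nu^{-1}U$ are bounded complexes of projectives, $Y$ has cohomology in some degree $\le c-m$ and in some degree $\ge-c$, with $c$ depending only on $U$. This is impossible for large $m$.

\emph{Step 2: a degree function.} We may assume $\Lambda\ne\kk$. As $\Lambda$ is connected, the middle terms of AR-triangles are non-zero, so $Y\preceq\nu_1^{-1}Y\preceq Y[1]$ for every gradable indecomposable $Y$. If $Y,Y'$ is a path, Serre duality gives $Y'\preceq\nu Y\preceq Y[1]$. Every $Y$ receives a non-zero morphism from a shift of some $\Lambda e_i$. By connectedness, any two gradable indecomposables therefore satisfy $Y\preceq Y'[n]$ for some $n$.

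Fix a gradable indecomposable $U_0$ and put $d(Y)=\max\{n\mid U_0\preceq Y[-n]\}$. This is finite: if $Y\preceq U_0[m]$, then $d(Y)\le m$ by Step 1. We have
\[
d(Y[1])=d(Y)+1,\qquad d(\nu_1^{-1}Y)\ge d(Y),
\]
and $\Hom(Y,Y')\ne0$ implies $d(Y)\le d(Y')\le d(Y)+1$.

\emph{Step 3: passing to all objects.} Let $\Delta_i$ be the shift of $\Lambda e_i$ with $d(\Delta_i)=0$, and let $(\nabla_i)$ be the dual exceptional sequence. The $\nabla_i$ are gradable and $\Hom(\Delta_i,\nabla_i)\ne0$, so $d(\nabla_i)\le1$. By \cite[\S2.1.3]{Bez}, $\cD=\perf\Lambda$ has a bounded $t$-structure, with a heart of finite length, such that
\begin{align*}
\cD^{\ge1}&=\{Z\mid\Hom(\Delta_i[n],Z)=0\text{ for all }i\text{ and }n\ge0\},\\
\cD^{\le1}&=\{Z\mid\Hom(Z,\nabla_i[-n])=0\text{ for all }i\text{ and }n\ge2\}.
\end{align*}
Write $\mathsf h^1$ for its first cohomology functor.

Let $\cU$ be the class of gradable indecomposables with $d\ge0$. Let $\cV$ consist of all $Z\in\cD$, gradable or not, with $\Hom(\cU,Z)=0$. By Step 2, $\cU\subset\cD^{\le1}$ and $\cV\subset\cD^{\ge1}$. Hence
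\[
\cV=\{Z\in\cD^{\ge1}\mid\Hom(\mathsf h^1U,\mathsf h^1Z)=0\text{ for all }U\in\cU\}.
\]
In a category of finite length, the right $\Hom$-orthogonal of any class is a torsion-free class. By tilting \cite{HRS}, $\cV$ is therefore the coaisle of a bounded $t$-structure. Let $\cU'$ be its aisle.

From $\nu_1^{-1}\cU\subset\cU$ we get $\nu_1\cV\subset\cV$, and so
\[
\Ext^1(\cV,\cU')\cong\tuD\Hom(\cU',\nu_1\cV)=0.
\]
Thus $\Hom(X,Y[n])=0$ for $n\ge2$ and $X,Y$ in the heart $\cU'\cap\cV[1]$. By \cite[Theorems 2.3 and 3.3]{CR}, $\cD$ is the bounded derived category of a hereditary abelian category. A connected finite dimensional algebra with this property is derived equivalent to a path algebra or a canonical algebra \cite{HR,Hap2}.
\end{proof}

\end{document}
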